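# Uniqueness and symmetry of Pekar–Tomasevich ground states: an explicit range and the sharp threshold for large N

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank, Lieb and Seiringer proved that the bipolaron ground state is unique and rotation invariant when the repulsion $U$ is below an unspecified constant. We prove this for $U\le 1/50$, and for $N$ polarons whenever $U\le N/(100(N-1))$. We also show that the threshold for this property converges to exactly $1$ as $N\to\infty$.

## 1. Results

Let $v(x)=1/|x|$, $D(a,b)=\frac12\iint a(x)v(x-y)b(y)\,dx\,dy$ and $\|a\|_D^2=D(a,a)$. For normalized $\psi\in H^1(\mathbb R^{3N})$ with density $\rho_\psi$ of mass $N$, put
$$E_{N,U}[\psi]=\|\nabla\psi\|^2+U\sum_{i<j}\langle\psi,v(x_i-x_j)\psi\rangle-\|\rho_\psi\|_D^2 .$$
For $N=2$ this is the functional of [FLS], in the same units. Consider the following property.

**(S)** *A minimizer exists and is unique up to translations and a constant phase. After a translation, $\psi(\mathcal Rx_1,\dots,\mathcal Rx_N)=\psi(x_1,\dots,x_N)$ for all $\mathcal R\in O(3)$.*

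Let $U_s(N)$ be the supremum of all $U_0$ such that (S) holds for every $U\in[0,U_0]$.

**Previous results.** Lieb [Li] proved (S) for one polaron. Frank, Lieb and Seiringer [FLS] proved $U_s(2)>0$. Their proof uses compactness and Lenzmann's nondegeneracy theorem [Le], and gives no value for $U_s(2)$. I know of no later explicit bound, and of no proof of (S) for $N\ge3$ and $U>0$. In the other direction, a minimizer cannot have radial density if $U\ge 2N/(N-1)$ ([AG]; see also [FLS] for $N=2$).

**Theorem 1.** *For every $N\ge2$, (S) holds for $0\le U\le \dfrac{N}{100(N-1)}$. In particular, it holds for the bipolaron when $0\le U\le1/50$.*

**Theorem 2.** *There are constants $C,N_0$ such that for $N\ge N_0$:*

*(a) (S) holds for $0\le U\le1-CN^{-1/30}$.*

*(b) For $U\ge1+CN^{-2/5}$, the infimum of $E_{N,U}$ over states with radial density is strictly larger than the unrestricted infimum.*

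*Consequently $\lim_{N\to\infty}U_s(N)=1$.*

The value $U=1$ is the boundary of the physical regime $U\ge1$, and the point where the large-$N$ behaviour of the energy changes (see [BFL]).

The question of [FLS] about $N=2$ near the binding threshold $U_c\approx1.15$ is not settled here. We impose no permutation symmetry, so for $N\ge3$ the results concern bosons. Part (b) does not decide whether minimizers break the symmetry or fail to exist.

**Method.** The functional is quartic. Hence two distinct minimizers, however close, produce an almost-minimizer at a definite distance from them (Lemma 1). To exclude this we need only energy estimates with a small additive error, and no analysis of the $N$-body Hessian.

## 2. Setting and the two-minimizer lemma

We freely use the Hardy and Sobolev inequalities, the bound $\|v*f^2\|_\infty\le\|f\|\|\nabla f\|$, and the Hoffmann-Ostenhof inequality $\|\nabla\sqrt{\rho_\psi}\|\le\|\nabla\psi\|$. We also use the Lieb–Oxford inequality [LO],
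$$\sum_{i<j}\langle\psi,v(x_i-x_j)\psi\rangle\ge\|\rho_\psi\|_D^2-1.68\int\rho_\psi^{4/3}.$$
Min–max values are denoted $\mu_1\le\mu_2\le\dots$, and $C$ denotes absolute constants.

### One polaron

Let $-T$ be the minimum of $\|\nabla f\|^2-\|f^2\|_D^2$ over real normalized $f$. It is attained at a positive, radially decreasing, smooth, exponentially decaying function $g$ [Li, MV]. Put $\sigma=g^2$ and $\Phi=v*\sigma$. By scaling, $\|\nabla g\|^2=T$ and $\|\sigma\|_D^2=2T$. Thus $h=-\Delta-\Phi+3T$ satisfies $hg=0$.

For normalized $f$, expanding the square gives
$$\mathcal P(f):=\|\nabla f\|^2-\|f^2\|_D^2+T=\langle f,hf\rangle-\|f^2-\sigma\|_D^2\ge0, \tag{1}$$
and scaling gives
$$\|f^2\|_D^2\le2\sqrt T\,\|\nabla f\|,\qquad \mathcal P(f)\ge(\|\nabla f\|-\sqrt T)^2. \tag{2}$$

Below, $\varrho$ always denotes a probability density with $\sqrt\varrho\in H^1$. Put $h_\varrho=-\Delta-v*\varrho$ and
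$$F(\varrho):=\mu_1(h_\varrho)+\|\varrho\|_D^2+T=\inf_f\big(\mathcal P(f)+\|f^2-\varrho\|_D^2\big). \tag{3}$$
Then $0\le F(\varrho)\le\mathcal P(\sqrt\varrho)$.

Let $\mathcal C$ be the real Hilbert space with inner product $D$. For $\delta\in\mathcal C$, let $\delta_\parallel$ be its orthogonal projection onto $\operatorname{span}\{\partial_1\sigma,\partial_2\sigma,\partial_3\sigma\}$, and let $\delta_\perp=\delta-\delta_\parallel$. Call $\varrho$ **$d$-centred** if $\delta=\varrho-\sigma$ satisfies $\delta_\parallel=0$ and $\|\delta\|_D<d$.

### N polarons

Let $0\le U<1$. Then a minimizer exists. For $U=0$ it is a product state, by the Hoffmann-Ostenhof inequality. For $U>0$, existence follows from the strict inequalities
$$\inf E_{N,U}<\inf E_{k,U}+\inf E_{N-k,U},\qquad 0<k<N;$$
see [Lw] and [AG, Theorem 2.1(c) and the remarks preceding it]. These inequalities hold by induction on $N$, because a tensor product of minimizers with densities $\rho,\rho'$ has interaction energy $-2(1-U)D(\rho,\rho')<0$.

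Put
$$Z=N-U(N-1),\qquad\lambda=U(N-1)/Z,\qquad L=1+\lambda=N/Z,\qquad\varrho_\psi=\rho_\psi/N.$$
Rescaling lengths by $Z$ and energies by $Z^2$ turns $E_{N,U}$ into
$$\mathcal E[\psi]=\|\nabla\psi\|^2+\frac{\lambda}{N-1}\sum_{i<j}\langle\psi,v(x_i-x_j)\psi\rangle-NL\|\varrho_\psi\|_D^2 .$$
Its minimum satisfies $\mathcal E_*\le\mathcal E[g^{\otimes N}]=-NT$.

For a minimizer $\psi$, let
$$H_\psi=\sum_i(-\Delta-Lv*\varrho_\psi)_i+\frac{\lambda}{N-1}\sum_{i<j}v(x_i-x_j)-\text{const},$$
with the constant chosen so that $\langle\psi,H_\psi\psi\rangle=0$. For every normalized $\phi$,
$$\langle\phi,H_\psi\phi\rangle=\mathcal E[\phi]-\mathcal E_*+NL\|\varrho_\phi-\varrho_\psi\|_D^2\ge0. \tag{4}$$
So $\psi$ is the ground state of $H_\psi$. It is therefore positive up to a phase, and permutation symmetric. Through Section 6, *state* means a normalized, permutation symmetric $H^1$ function.

The set of $d$-centred densities is $O(3)$-invariant. Hence (S) follows if, for some $d$, every minimizer has a $d$-centred translate and there is at most one positive $d$-centred minimizer.

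**Lemma 1.** *Suppose $\psi_1\ne\psi_2$ are positive $d$-centred minimizers. Then there is $b\in\mathcal C$ with the following properties.*

*(i) Some state $\phi\perp\psi_1$ satisfies $\langle\phi,H_{\psi_1}\phi\rangle=4NL\|b\|_D^2$ and $\|\varrho_\phi-\varrho_{\psi_1}\|_D\le2\|b\|_D$.*

*(ii) If $d\le\beta\le\|b\|_D$ and $\ell=\beta-\sqrt{\beta^2-d^2}$, then there is a state $\psi$ such that, with $\delta=\varrho_\psi-\sigma$,*
$$\|\delta_\perp\|_D=d,\qquad\|\delta_\parallel\|_D\le\ell,\qquad\mathcal E[\psi]\le\mathcal E_*+NL\ell^2 .$$

*Proof.* Let $u_\pm$ be the normalizations of $\psi_1\pm\psi_2$, and put $\psi(\theta)=\cos(\theta/2)u_++\sin(\theta/2)u_-$. Then $\psi_{1,2}=\psi(\pm\theta_1)$ for some $0<\theta_1<\pi/2$. The density of $\psi(\theta)$ has the form $\varrho(\theta)=\varrho_0+a\cos\theta+b\sin\theta$.

The function $\mathcal E[\psi(\theta)]-\mathcal E_*$ is a nonnegative trigonometric polynomial of degree at most two, with double zeros at $\pm\theta_1$. It is therefore a multiple of $(\cos\theta-\cos\theta_1)^2$. Comparing the coefficients of $\sin2\theta$ and $\cos2\theta$ gives $D(a,b)=0$ and
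$$\mathcal E[\psi(\theta)]-\mathcal E_*=NL\big(\|b\|_D^2-\|a\|_D^2\big)(\cos\theta-\cos\theta_1)^2. \tag{5}$$
In particular $\|a\|_D\le\|b\|_D$.

(i) Take $\phi=\psi(\theta_1+\pi)$. Then $\psi_2=\cos\theta_1\,\psi_1-\sin\theta_1\,\phi$ and $\varrho_{\psi_1}-\varrho_{\psi_2}=2b\sin\theta_1$. Applying (4) to $\psi_2$ gives the first claim. The second follows from $\varrho_{\psi_1}-\varrho_\phi=2(a\cos\theta_1+b\sin\theta_1)$.

(ii) Centring gives $b_\parallel=0$ and $\|b\|_D\sin\theta_1<d$. Choose $\theta_2\in(\theta_1,\pi/2]$ with $\|b\|_D\sin\theta_2=d$. The two vectors $(\varrho(\pm\theta_2)-\sigma)_\perp$ are at distance $2d$, so one of them has norm at least $d$.

By continuity, $\|(\varrho(\theta)-\sigma)_\perp\|_D=d$ for some $\theta$ with $\theta_1\le|\theta|\le\theta_2$. At this point $(\varrho(\theta)-\sigma)_\parallel=(\cos\theta-\cos\theta_1)a_\parallel$, and
$$\|b\|_D\,|\cos\theta-\cos\theta_1|\le\|b\|_D-\sqrt{\|b\|_D^2-d^2}\le\ell .$$
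Now use $\|a\|_D\le\|b\|_D$ and (5). ∎

## 3. Explicit stability for one polaron

Throughout, $R=0.075$.

**Lemma 2.** *We have $0.0271\le T\le1/36$, and $h\ge4R^2=0.0225$ on $g^\perp$. If $F(\varrho)\le F_0\le10^{-3}$, then*
$$\mu_2(h_\varrho)-\mu_1(h_\varrho)\ge\tfrac1{36}\big(1-2\sqrt{0.0244+36F_0}\big).$$

*Proof.* For normalized $f\propto(1+r+r^2/2)e^{-r}$, elementary integration gives $\|\nabla f\|^2=9/37$ and $\|f^2\|_D^2=11385819/70092800>0.1624$. Hence $T\ge0.0271$ by (2).

For $\omega\in S^2$, let $\varrho_\omega$ be the density of $\omega\cdot x$ under $\varrho$. The spherical average of the Dirac delta of $\omega\cdot x$ is $1/(2|x|)$. Writing $\mathbb E$ for the average over orthonormal frames $(\omega_1,\omega_2,\omega_3)$, we obtain
$$h_\varrho=\mathbb E\sum_{i=1}^3\Big(-\partial_{\omega_i}^2-\tfrac23\varrho_{\omega_i}(\omega_i\cdot x)\Big),\qquad\|\varrho\|_D^2=\mathbb E\sum_{i=1}^3\tfrac13\int\varrho_{\omega_i}^2 .$$

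Let $-\kappa_i^2\le-\nu_i^2\le0$ be the first two min–max values of the $i$-th one-dimensional operator, with $\kappa_i,\nu_i\ge0$. The sharp Lieb–Thirring bound $\sum_j|E_j|^{3/2}\le\frac3{16}\int V^2$ for the negative eigenvalues of $-\partial^2-V$ [LT] gives
$$\tfrac13\int\varrho_{\omega_i}^2\ge4(\kappa_i^3+\nu_i^3).$$
For a fixed frame the variables separate. The sum of the three operators has lowest eigenvalue $-\sum_i\kappa_i^2$ and gap $\min_i(\kappa_i^2-\nu_i^2)$.

For $0\le p\le\frac12$, the quantity $(1-p)\mu_1+p\mu_2$ is a concave function of the operator, being an infimum over orthonormal pairs. Also $4\kappa^3-c\kappa^2\ge-c^3/108$ for $c,\kappa\ge0$. With $G=\mu_2(h_\varrho)-\mu_1(h_\varrho)$, it follows that
$$F(\varrho)-T+pG\ge-\frac{2+(1-p)^3+p^3}{108}=-\frac{1-p+p^2}{36}.$$
The choice $\varrho=\sigma$, $p=0$ gives $T\le1/36$. The choice $p=\sqrt{0.0244+36F_0}$ gives the stated gap bound.

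For $\varrho=\sigma$ the three one-dimensional operators coincide, so
$$-T+pG\ge12\kappa^3-(3-p)\kappa^2+12\nu^3-p\nu^2\ge-\tfrac1{36}(1-p+p^2/3).$$
Taking $p=0.27$ gives $G>0.0227$. ∎

Let $Q$ be the projection onto $g^\perp$. On real functions in $g^\perp$ define $A\eta=2g\eta\in\mathcal C$. Then $A^*\delta=Q\big((v*\delta)g\big)$ and $A^*A=2X$, where $X$ is the compression to $g^\perp$ of the kernel $g(x)v(x-y)g(y)$.

The next lemma is a quantitative form of Lenzmann's theorem. The comparison of angular momentum sectors and the dilation identity in its proof come from [Le].

**Lemma 3.** *For real $\eta\in H^1$ with $\eta\perp g$, and $\delta\in\mathcal C$,*
$$D(A\eta,\delta)^2\le\langle\eta,h\eta\rangle\big(\|\delta\|_D^2-\tfrac14\|\delta_\perp\|_D^2\big).$$

*Proof.* Put $K=Ah^{-1}A^*$. Expanding (1) to second order at $g$ gives $A^*A\le h$, so $0\le K\le1$. Differentiating $hg=0$ gives $K\partial_i\sigma=\partial_i\sigma$. By Cauchy–Schwarz it suffices to show that $K\le3/4$ on the orthogonal complement of these three vectors.

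We treat each spherical harmonic of degree $l$ separately. In such a sector $v$ has the radial kernel $\frac{4\pi}{2l+1}r_<^l/r_>^{l+1}$. Let $J(r)=4\pi r^2\sigma(r)$ and $m(r)=\int_0^rJ$.

*Case $l\ge2$.* The kernel is at most $3/5$ times the kernel for $l=1$, and the centrifugal term in $h$ is larger. Apply $A^*A\le h$ in the sector $l=1$ to the absolute value of the radial profile. This gives $K\le3/5$.

*Case $l=1$.* The squared Hilbert–Schmidt norm of $r^{1/2}Xr^{1/2}$ in this sector is
$$\tfrac19\iint(r_</r_>)^3\,dm\,dm\le\tfrac1{18}.$$
Here we used $\int_0^rs^3\,dm(s)\le r^3m(r)/2$, which holds because $\sigma$ is decreasing.

Put $k=\sqrt{3T}$. The second eigenvalue of $-\Delta-6k/r$ in this sector is $-k^2$, and $\Phi\le1/r$ by Newton's theorem. So $h\ge(6k-1)/r\ge0.71/r$ on a subspace of codimension one. On that subspace
$$A^*A\le\frac{2}{0.71\sqrt{18}}\,h\le\tfrac23h .$$
By min–max, $K\le2/3$ on the complement of the known eigenvector.

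*Case $l=0$.* Identify a radial $\delta$ with its enclosed charge $y(r)=\int_{|x|<r}\delta$. Then $\|\delta\|_D^2=\frac12\int y^2r^{-2}dr$.

In this representation $K$ preserves positivity. Indeed, if $y\ge0$, then $W=v*\delta-\int(v*\delta)\,dm$ is nonincreasing with $dm$-mean zero. Write $h^{-1}A^*\delta=g\varphi$. Then $J\varphi'=-\int_0^rW\,dm\le0$. So $\varphi$ is also nonincreasing with mean zero, and $(Ky)(r)=2\int_0^r\varphi\,dm\ge0$.

Let $\zeta=x\cdot\nabla g+\frac32g\in g^\perp$ and $z=A\zeta=\operatorname{div}(x\sigma)$. Then $v*z=\Phi+x\cdot\nabla\Phi$, and
$$h\zeta=(2\Phi+x\cdot\nabla\Phi-6T)g=A^*(\sigma+z).$$
Thus $K(\sigma+z)=z$. Since $\sigma$ is decreasing, $rJ\le3m$. In terms of enclosed charges, $y_0=m+rJ>0$ therefore satisfies
$$Ky_0=rJ\le\tfrac34y_0 .$$
Hence $|K^ny|\le c\,(3/4)^ny_0$ whenever $|y|\le c\,y_0$. Such $y$ are dense, so the spectral theorem gives $K\le3/4$. ∎

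**Lemma 4.** *(a) With $\delta=\varrho-\sigma$,*
$$F(\varrho)\ge\tfrac14\big(\|\delta_\perp\|_D-\|\delta\|_D^2/R\big)_+^2 .$$
*(b) If $0<d<R$ and $F(\varrho)<\frac14(d-d^2/R)^2$, then $\varrho$ has a $d$-centred translate.*

*Proof.* (a) In (3), write $f=cg+s\eta$ with $c^2+s^2=1$, $\eta\perp g$ and $\|\eta\|=1$. Put
$$q=\langle\eta,h\eta\rangle\ge4R^2,\qquad\xi_1=D(2g\eta,\delta)/\sqrt q,\qquad\xi_2=D(\eta^2-\sigma,\delta)/\sqrt q .$$
Then $D(f^2-\sigma,\delta)=\sqrt q\,s(c\xi_1+s\xi_2)$. Since (1) holds for every $(c,s)$ on the unit circle, $\xi_1^2+\xi_2^2\le\|\delta\|_D^2$.

We may assume $c,s\ge0$. Consider the following points of the plane:
$$p=\sqrt q\,s\,(c,s),\qquad z=\Big(|\xi_1|,\sqrt{\|\delta\|_D^2-\xi_1^2}\Big),\qquad o=(0,R).$$
By (1),
$$\mathcal P(f)+\|f^2-\varrho\|_D^2=qs^2-2D(f^2-\sigma,\delta)+\|\delta\|_D^2\ge|p-z|^2 .$$
Since $\sqrt q\ge2R$, we have $|p-o|\ge R$. Lemma 3 gives $z_2\ge\|\delta_\perp\|_D/2$, so $|z-o|^2\le R^2-x$ with $x=R\|\delta_\perp\|_D-\|\delta\|_D^2$. Therefore
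$$|p-z|\ge R-\sqrt{R^2-x}\ge x/(2R).$$

(b) We pass from local to global stability by continuous rearrangement, an idea of Christ as used in [DEFFL]. Let $\mathcal S=\{\tilde\varrho:F(\tilde\varrho)\le F(\varrho)\}$, with the topology of $\mathcal C$, and let
$$\operatorname{dist}(\tilde\varrho)=\inf_{a\in\mathbb R^3}\|\tilde\varrho-\sigma(\cdot-a)\|_D.$$
If this distance is at most $d$, the infimum is attained, because $d<\|\sigma\|_D$. Translating the optimal $a$ to $0$ gives $\delta_\parallel=0$. By (a), the continuous function $\operatorname{dist}$ never equals $d$ on $\mathcal S$. It thus suffices to show that $\varrho$ and $\sigma$ lie in the same connected component of $\mathcal S$.

*Step 1.* Since $F(\varrho)<T$, we have $\mu_1(h_\varrho)<0$, so $h_\varrho$ has a positive ground state $f$. By (3), $\mathcal P(f)\le F(\varrho)$, and the segment from $\varrho$ to $f^2$ lies in $\mathcal S$.

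*Step 2.* We use the standard properties of polarization with respect to a half-space [BS, VS]. It preserves $\|f\|$ and $\|\nabla f\|$, does not decrease $\|f^2\|_D$, and depends continuously in $L^{12/5}$ on the half-space. A suitable sequence of iterated polarizations converges in $L^{12/5}$ to the symmetric decreasing rearrangement $f^*$.

The polarization with respect to $\{x\cdot\omega<\tau\}$ tends to $f$ as $\tau\to\infty$. Also, $f\mapsto f^2$ is continuous from $L^{12/5}$ to $\mathcal C$. So each polarization stays in the same component of $\mathcal S$. Since $\mathcal P(f^*)\le\mathcal P(f)$ and components are closed, $(f^*)^2$ lies in that component too.

*Step 3.* For radially decreasing $f$, let $r(s)$ be the radius enclosing mass $s$, and put $j(s)=4\pi r(s)^2f(r(s))^2$. Then $j\in H_0^1(0,1)$ is positive on $(0,1)$, and a change of variables gives
$$r(s)=\int_0^s\frac{ds'}{j(s')},\qquad\mathcal P(f)=\frac14\int_0^1j'(s)^2\,ds-\int_0^1\frac{s\,ds}{r(s)}+T .$$
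Conversely, each such $j$ with $1/j$ integrable at $0$ defines a normalized radial $f\in H^1$ for which these formulas hold.

The harmonic mean is concave, so $\mathcal P$ is convex in $j$. Linear interpolation between the functions $j$ of $f^*$ and of $g$ therefore stays in $\mathcal S$. Along this path the enclosed masses vary continuously and are bounded by $\min(1,Cr^2)$, by Hardy's inequality. So the path is continuous in $\mathcal C$. ∎

## 4. Estimates for the repulsion

Let $V(x)=e^{-\kappa|x|}/|x|$ with $\kappa\ge0$, and let $f\in H^1$ be real and normalized. Put $P=|f\rangle\langle f|$, $Q=1-P$, $\mathcal N=\sum_iQ_i$, $\varphi=V*f^2$, and
$$w(x,y)=V(x-y)-\varphi(x)-\varphi(y)+\int\varphi f^2,\qquad\mathcal W=\frac1{N-1}\sum_{i<j}w(x_i,x_j).$$

**Lemma 5.** *Let $I=\|Q_1Q_2V(x_1-x_2)f\otimes f\|$, $p=\|\varphi\|_\infty$ and $S^2=\|V^2*f^2\|_\infty$. Every state with $\langle\mathcal N\rangle=n$ satisfies*
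$$\langle\mathcal W\rangle\ge-\sqrt2\,I\sqrt{n(n+1)}-\tfrac12\big(p+\sqrt{5p^2+4S^2}\big)n .$$
*If $V=v$ and $t=\|\nabla f\|$, then $\frac12(p+\sqrt{5p^2+4S^2})\le2.8\,t$ and*
$$I^2\le0.77\,t^2-4\|f^2\|_D^4. \tag{6}$$

*Proof.* Since $P_1wP_1=P_2wP_2=0$,
$$\begin{aligned}\langle\mathcal W\rangle={}&N\operatorname{Re}\langle P_1P_2\psi,wQ_1Q_2\psi\rangle+N\langle P_1Q_2\psi,wQ_1P_2\psi\rangle\\&+2N\operatorname{Re}\langle P_1Q_2\psi,wQ_1Q_2\psi\rangle+\tfrac N2\langle Q_1Q_2\psi,wQ_1Q_2\psi\rangle .\end{aligned}\tag{7}$$
Let $\psi_k$ be the component of $\psi$ with $\mathcal N=k$. The first term is bounded in modulus by
$$I\sqrt{\tfrac N{N-1}}\sum_k\sqrt{(k+1)(k+2)}\,\|\psi_k\|\|\psi_{k+2}\|\le\sqrt2\,I\sqrt{n(n+1)} .$$
The second term is nonnegative, because $\widehat V\ge0$ and $\psi$ is symmetric.

For the last two terms, note that $w\ge-2p$ and
$$\|P_1wQ_1\|\le\sup_y\|(V(\cdot-y)-\varphi)f\|\le\sqrt{S^2+p^2}.$$
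With $a=\|P_1Q_2\psi\|$ and $b=\|Q_1Q_2\psi\|$, their sum is at least $-N(2\sqrt{S^2+p^2}\,ab+pb^2)$. Since $a^2+b^2=n/N$, diagonalizing this quadratic form proves the first claim. For $V=v$ we have $p\le t$ and $S\le2t$, and $(1+\sqrt{21})/2<2.8$.

For (6), let $\varrho=f^2$, $u_\omega=\sqrt{\varrho_\omega}$, and let $\mathsf H$ be the Hilbert transform. With $\mathbb E$ the average over $\omega\in S^2$, Fourier transformation gives
$$\iint\frac{\varrho(x)\varrho(y)}{|x-y|^2}\,dx\,dy=\mathbb E\int_0^\infty k\,\Big|\int e^{-iks}\varrho_\omega(s)\,ds\Big|^2dk=-\pi\,\mathbb E\int\varrho_\omega'\,\mathsf H\varrho_\omega .$$
By analyticity $\int(\varrho_\omega+i\mathsf H\varrho_\omega)^3=0$, so $\int\varrho_\omega(\mathsf H\varrho_\omega)^2=\frac13\int u_\omega^6$. Sz.-Nagy's inequality [Na] gives $\int u_\omega^6\le4\pi^{-2}\|u_\omega'\|^2$.

By Cauchy–Schwarz and $\|u_\omega'\|\le\|\omega\cdot\nabla f\|$, the double integral is at most
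$$\tfrac4{\sqrt3}\,\mathbb E\|u_\omega'\|^2\le\tfrac4{3\sqrt3}t^2\le0.77\,t^2.$$
Removing the component of $v\,f\otimes f$ along $f\otimes f$ gives (6). ∎

Now take $V=v$, let $f$ be the ground state of $h_\varrho$, and put
$$\mathcal K_\varrho=\sum_i\big(h_\varrho-\mu_1(h_\varrho)\big)_i+\lambda\mathcal W .$$
Completing squares shows that every state $\phi$ satisfies
$$\mathcal E[\phi]+NT=NF(\varrho)+\langle\phi,\mathcal K_\varrho\phi\rangle-N\|\varrho_\phi-\varrho\|_D^2-N\lambda\|\varrho_\phi-f^2\|_D^2. \tag{8}$$

## 5. Proof of Theorem 1

The hypothesis is equivalent to $\lambda\le1/99$.

**Step 1: almost-minimizers.** Let $\psi$ be a state with $\mathcal E[\psi]\le-NT+2\cdot10^{-5}$, and let $\varrho=\varrho_\psi$. We claim that
$$NF(\varrho)\le6.1\cdot10^{-5}. \tag{9}$$

Put $\tau=\|\nabla\sqrt\varrho\|$. Dropping the repulsion gives $\tau^2-L\|\varrho\|_D^2+T\le10^{-5}$. By (2) and $T\le1/36$,
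$$\tau\le L/6+\sqrt{(L^2-1)/36+10^{-5}}<0.193,\qquad F(\varrho)\le\lambda\tau/3+10^{-5}<7\cdot10^{-4}.$$

Suppose now that $F(\varrho)\le F_0\le7\cdot10^{-4}$, and let $f$ be the ground state of $h_\varrho$. Lemma 2 gives a lower bound $G$ for the gap of $h_\varrho$. Since $\mathcal P(f)\le F_0$, (2) and (6) give
$$t=\|\nabla f\|\le\tfrac16+\sqrt{F_0},\qquad I^2\le0.77t^2-4(t^2+0.0271-F_0)^2 .$$
The last expression is increasing for $0\le t\le0.2$.

Choose $s\le G-2.8\lambda t$ and $\alpha\ge\sqrt2\lambda I$, with $s>\alpha$. By Lemma 5, every state with $\langle\mathcal N\rangle=n$ satisfies
$$\langle\mathcal K_\varrho\rangle\ge sn-\alpha\sqrt{n(n+1)}\ge-\tfrac12\big(s-\sqrt{s^2-\alpha^2}\big)\ge-\varepsilon_0. \tag{10}$$
The following values are valid, with $G,s$ rounded down and the others rounded up.

| $F_0$ | $G$ | $t$ | $I$ | $s$ | $\alpha$ | $\varepsilon_0$ |
|---|---|---|---|---|---|---|
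| $7\cdot10^{-4}$ | 0.0154 | 0.194 | 0.113 | 0.0099 | 0.00162 | $7\cdot10^{-5}$ |
| $5\cdot10^{-5}$ | 0.0187 | 0.174 | 0.101 | 0.0137 | 0.00145 | $4\cdot10^{-5}$ |

By (3), $\|\varrho-f^2\|_D^2\le F(\varrho)$. So (8) with $\phi=\psi$ gives
$$(1-\lambda)NF(\varrho)+\langle\psi,\mathcal K_\varrho\psi\rangle\le\mathcal E[\psi]+NT. \tag{11}$$
The first row and $N\ge2$ yield $F(\varrho)<5\cdot10^{-5}$. The second row then applies and yields (9).

**Step 2: centring.** Put $d=0.02/\sqrt N$, $\beta=0.052/\sqrt N$ and $\ell=\beta-\sqrt{\beta^2-d^2}=0.004/\sqrt N$. Then
$$\frac N4\Big(d-\frac{d^2+\ell^2}R\Big)^2\ge\frac14\Big(0.02-\frac{0.000416}{0.075\sqrt2}\Big)^2>6.4\cdot10^{-5}. \tag{12}$$
By (9) and Lemma 4(b), every minimizer has a $d$-centred translate.

**Step 3: uniqueness.** Suppose $\psi_1\neq\psi_2$ are positive $d$-centred minimizers. Take $b$ and $\phi$ from Lemma 1, and put $B=\sqrt N\|b\|_D$. We use Step 1 with $\varrho=\varrho_{\psi_1}$ and the second row of the table.

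By (11), $\langle\psi_1,\mathcal K_\varrho\psi_1\rangle\le0$. So (10) gives $\langle\psi_1,\mathcal N\psi_1\rangle\le\alpha^2/(s^2-\alpha^2)<0.012$. Since $\phi\perp\psi_1$ and $\mathcal N\ge1-|f^{\otimes N}\rangle\langle f^{\otimes N}|$, it follows that $\langle\phi,\mathcal N\phi\rangle\ge0.988$. Hence
$$\langle\phi,\mathcal K_\varrho\phi\rangle\ge0.988(s-\alpha)-\alpha/2>0.0113 .$$

Lemma 1(i), (4), (8) and $\mathcal E_*\le-NT$ give
$$4LB^2\ge\langle\phi,\mathcal K_\varrho\phi\rangle+N\lambda\big(\|\varrho_\phi-\varrho\|_D^2-\|\varrho_\phi-f^2\|_D^2\big).$$
Here $\sqrt N\|\varrho_\phi-\varrho\|_D\le2B$, and $\sqrt N\|\varrho-f^2\|_D\le0.008$ by (9). Therefore
$$4B^2+\lambda(2B+0.008)^2>0.0113,$$
which forces $B>0.052$.

Lemma 1(ii) now provides a state $\psi$ with $\mathcal E[\psi]\le-NT+1.62\cdot10^{-5}$, $\|\delta_\perp\|_D=d$ and $\|\delta_\parallel\|_D\le\ell$. By Lemma 4(a) and (12), $NF(\varrho_\psi)>6.4\cdot10^{-5}$. This contradicts (9). ∎

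## 6. Proof of Theorem 2(a)

Since $L\le1/(1-U)$, it suffices to prove (S) when $L\le cN^{1/30}$ for a small absolute constant $c>0$. The correlation energy is no longer small, so we compute it using Bogoliubov theory. We follow the method of [LNSS] and track the dependence on $L$.

### The Bogoliubov approximation

Take $f=g$ and $V=v$ in Section 4. For $\delta\in\mathcal C$, put $W=v*\delta-\int(v*\delta)\sigma$. On symmetric functions define
$$H(\delta)=\sum_i(h-LW)_i+\lambda\mathcal W .$$
By (8) with $\varrho=\sigma$, a state $\psi$ with $\delta=\varrho_\psi-\sigma$ satisfies
$$\mathcal E[\psi]+NT=\langle H(0)\rangle-NL\|\delta\|_D^2=\langle H(\delta)\rangle+NL\|\delta\|_D^2. \tag{13}$$
If $\psi$ is a minimizer, then $H(\delta)-H_\psi$ is a constant.

As in [LNSS], the expansion $\psi=\sum_kg^{\otimes(N-k)}\otimes_s\xi_k$ identifies the symmetric subspace with the part $\mathcal N\le N$ of the Fock space over $g^\perp$. For $\eta\perp g$, it turns $a^*(\eta)a(g)$ into $a^*(\eta)\sqrt{N-\mathcal N}$. On the full Fock space, put
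$$\mathbb H(\delta)=d\Gamma(h+\lambda X)+\Big(\frac\lambda2\iint X(x,y)a_x^*a_y^*\,dx\,dy-L\sqrt N\,a^*(A^*\delta)+\text{h.c.}\Big).$$

**Lemma 6.** *There is an absolute constant $C_0$ with the following property. Suppose*
$$C_0\big(L^3+L^2N\|\delta\|_D^2\big)\le M\le N/(C_0L^2), \tag{14}$$
*and put $\varepsilon(M)=C(L/M+LM^{3/2}N^{-1/2})$. Then*
$$\mu_2(H(\delta))-\mu_1(H(\delta))\ge0.0225-\varepsilon(M), \tag{15}$$
*and every state $\psi$ with $\varrho_\psi-\sigma=\delta$ satisfies*
$$\mathcal E[\psi]-\mathcal E_*\ge\tfrac N4\|\delta_\perp\|_D^2-\varepsilon(M). \tag{16}$$

*Proof.* All constants $C$ below are independent of the large constant $C_0$. We use repeatedly that $Q(1-\Delta)Q\le Ch$, which implies $\mathcal N\le C\,d\Gamma(h)$.

*Step 1: closeness.* As forms on the subspace $\mathcal N\le M$,
$$\pm\big(H(\delta)-\mathbb H(\delta)\big)\le CL\sqrt{M/N}\,\big(d\Gamma(h)+1\big). \tag{17}$$
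To see this, examine the terms of (7).

- The first two terms, multiplied by $\lambda$, are the $X$-terms of $\mathbb H$ with the extra factors $\sqrt{(N-\mathcal N)(N-\mathcal N-1)}/(N-1)$ and $(N-\mathcal N)/(N-1)$. Both factors are $1+O(M/N)$, and $X$ is Hilbert–Schmidt.
- The third term is bounded by $C\sqrt{M/N}\langle\mathcal N\rangle$, by the estimate in Lemma 5.
- The fourth term is bounded by $CN\langle Q_2\psi,h_1Q_2\psi\rangle\le C(M/N)\langle d\Gamma(h)\rangle$, because $|w|\le C(1-\Delta_1)$.

Finally, $\sum_iW_i$ becomes $d\Gamma(QWQ)+\big(a^*(A^*\delta)\sqrt{N-\mathcal N}+\text{h.c.}\big)$. We have $\|v*\delta\|_6\le C\|\delta\|_D$ and $L\|\delta\|_D\le\sqrt{M/N}$. So dropping the first part and replacing $\sqrt{N-\mathcal N}$ by $\sqrt N$ are both within the error (17).

*Step 2: coercivity.* Let $\mathbb A$ denote either $H(\delta)$ or $\mathbb H(\delta)$. We claim that
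$$\mathbb A\ge\tfrac14d\Gamma(h)-C\big(L^3+L^2N\|\delta\|_D^2\big). \tag{18}$$
Split $v=e^{-\kappa|x|}/|x|+(1-e^{-\kappa|x|})/|x|$, and split $\mathcal W$ accordingly.

For the first part, $I,p,S\le C\kappa^{-1/2}$ because $g$ is bounded. Lemma 5 bounds this part below by $-C\kappa^{-1/2}(\mathcal N+1)$. For the second part, $w$ is a positive semidefinite kernel with $w(x,x)\le2\kappa$. So this part is at least $-2\kappa$ (Onsager's argument).

Choosing $\kappa=CL^2$ gives $H(0)\ge\frac12d\Gamma(h)-CL^3$. Letting $N\to\infty$ in (17) at fixed $\lambda$ and $M$ gives the same bound for $\mathbb H(0)$.

For the $\delta$-term of $H(\delta)$, (1) gives, in any state $\phi$,
$$\Big|\Big\langle\sum_iW_i\Big\rangle\Big|=2N|D(\delta,\varrho_\phi-\sigma)|\le2\sqrt N\|\delta\|_D\langle d\Gamma(h)\rangle^{1/2}.$$
The corresponding term of $\mathbb H(\delta)$ obeys the same bound up to a constant. This proves (18).

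*Step 3: the spectrum of $\mathbb H(\delta)$.* The form norm of $\mathbb H(\delta)$ is equivalent to that of $d\Gamma(h)$. So its min–max values are limits of those of its compressions to Fock spaces over finitely many real $H^1$ modes.

Each compression is a shifted harmonic oscillator. Its squared frequencies are the eigenvalues of $h^{1/2}(h+2\lambda X)h^{1/2}$, with $h$ and $X$ compressed. Since $X\ge0$, its gap is at least $0.0225$. The linear term shifts the whole spectrum by
$$N\min_\eta\big(\langle\eta,h\eta\rangle+\lambda\|A\eta\|_D^2-2LD(A\eta,\delta)\big)\le0 .$$
After adding $L\|\delta\|_D^2$, the expression in parentheses becomes
$$\langle\eta,h\eta\rangle-\|A\eta\|_D^2+L\|A\eta-\delta\|_D^2\ge\langle\eta,h\eta\rangle-2D(A\eta,\delta)+\|\delta\|_D^2\ge\tfrac14\|\delta_\perp\|_D^2,$$
by Lemma 3. Hence $\mathbb H(\delta)$ has gap at least $0.0225$, it satisfies $\mu_2(\mathbb H(\delta))\le\mu_2(\mathbb H(0))\le CL$, and
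$$\mu_1(\mathbb H(\delta))+NL\|\delta\|_D^2\ge\mu_1(\mathbb H(0))+\tfrac N4\|\delta_\perp\|_D^2. \tag{19}$$

*Step 4: localization.* Take smooth functions with $\chi_1^2+\chi_2^2=1$, $\chi_1=1$ on $[0,\frac12]$ and $\chi_1=0$ on $[1,\infty)$. Evaluate them at $\mathcal N/M$.

The $(k,k')$ block of $\mathbb A-\sum_i\chi_i\mathbb A\chi_i$ is that of $\mathbb A$ multiplied by
$$\tfrac12\sum_i\big(\chi_i(k/M)-\chi_i(k'/M)\big)^2.$$
It vanishes unless $|k-k'|\in\{1,2\}$ and $\min(k,k')\le M$. Those blocks of $\mathbb A$ have norm at most $CLM$, by the bounds of Step 1. So the localization error has norm at most $CL/M$.

For $C_0$ large, (18) gives $\mathbb A\ge M/500$ on $\mathcal N\ge M/2$. Let $\mathbb A_M$ be the restriction of the form $\mathbb A$ to $\mathcal N\le M$. Min–max gives
$$\mu_k(\mathbb A_M)\ge\mu_k(\mathbb A)\ge\min\{\mu_k(\mathbb A_M),M/500\}-CL/M. \tag{20}$$

Let $k\in\{1,2\}$ and suppress $\delta$. Steps 2 and 3 give $|\mu_k(\mathbb H)|\le CM/C_0$. So (20) gives $|\mu_k(\mathbb H_M)-\mu_k(\mathbb H)|\le CL/M$.

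By (17) and (18), $\pm(H_M-\mathbb H_M)\le CL\sqrt{M/N}(\mathbb H_M+M)$. Hence
$$|\mu_k(H_M)-\mu_k(\mathbb H_M)|\le CLM^{3/2}N^{-1/2}\le CM/\sqrt{C_0}.$$
In particular $\mu_2(H_M)<M/500$. Applying (20) to $H$ now gives $|\mu_k(H(\delta))-\mu_k(\mathbb H(\delta))|\le\varepsilon(M)/2$. The same bound holds for $\delta=0$.

This proves (15). By (13), $\mathcal E_*+NT\le\mu_1(H(0))$. Combining this with (13) and (19) proves (16). ∎

### Conclusion

Let $\psi$ be a minimizer, $\varrho=\varrho_\psi$ and $\tau=\|\nabla\sqrt\varrho\|$. The Lieb–Oxford inequality, the bound $\int\varrho^{4/3}\le C\tau$ and $\mathcal E_*\le-NT$ give
$$(\tau-\sqrt T)^2\le\mathcal P(\sqrt\varrho)\le CLN^{-2/3}\tau .$$
Hence $F(\varrho)\le CLN^{-2/3}$. Apply Lemma 4(b) with $d=R/2$, and then Lemma 4(a). After a translation, $\delta_\parallel=0$ and $N\|\delta\|_D^2\le CLN^{1/3}$.

For small $c$, (14) then holds with $M=CL^3N^{1/3}$. So (16) improves the bound to $N\|\delta\|_D^2\le CL^{11/2}$. Since $L^{15/2}\le c^{15/2}N^{1/4}$, (14) now holds with $M=N^{1/4}$. For this $M$,
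$$\varepsilon:=\varepsilon(M)\le CLN^{-1/8}\le Cc^3L^{-2}.$$

Put $d^2=1/(1600NL^2)$, and take $c$ so small that $8\varepsilon<Nd^2$. By (16), the translated minimizer is $d$-centred.

Suppose there are two distinct positive $d$-centred minimizers. By (15) and Lemma 1(i), $\|b\|_D^2\ge\beta^2:=1/(200NL)$. Then $d\le\beta$ and $\ell\le d^2/\beta\le d$, so
$$NL\ell^2\le200N^2L^2d^4=Nd^2/8 .$$
The state given by Lemma 1(ii) has $N\|\delta\|_D^2\le1$, so (16) applies to it with $M=N^{1/4}$. This gives $Nd^2/8\ge Nd^2/4-\varepsilon$, contradicting $8\varepsilon<Nd^2$. ∎

## 7. Proof of Theorem 2(b)

We return to the unscaled functional. Let $\rho=\rho_\psi$ be radial, and put $t=\|\nabla\sqrt\rho\|$ and $\mathcal D=\|\rho\|_D^2$. Then
$$\int\rho^{4/3}\le C\,t^{4/9}\mathcal D^{5/9}. \tag{21}$$
This is a case of Ruiz's radial inequality [Ru]; here is a short proof.

Let $m_r$ be the mass in the shell $r\le|x|\le2r$. Hardy's inequality and the definition of $\mathcal D$ give $m_r\le C\min(r^2t^2,\sqrt{\mathcal Dr})$. The one-dimensional Sobolev inequality gives, on the shell,
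$$\rho\le Cr^{-2}(m_r/r+t\sqrt{m_r})\le Cr^{-2}t\sqrt{m_r}.$$
So the shell contributes at most $C\min(t^{8/3}r^{5/3},\,t^{1/3}\mathcal D^{7/12}r^{-1/12})$ to the integral. Summing over dyadic $r$ proves (21).

For $U=1+\epsilon$ with $0<\epsilon\le1$, the Lieb–Oxford inequality, (21) and Young's inequality give
$$E_{N,U}[\psi]\ge t^2+\epsilon\mathcal D-Ct^{4/9}\mathcal D^{5/9}\ge-C\epsilon^{-5/2}.$$
This bound is independent of $N$. Take $\epsilon=C'N^{-2/5}$ with $C'$ large, and $N_0$ so large that $\epsilon\le1$. Then every $\psi$ with radial density has energy at least $-NT/2$. By monotonicity in $U$, the same holds for all larger $U$.

On the other hand, placing $N$ single polarons far apart shows that $\inf E_{N,U}\le-NT$ for every $U$. ∎
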